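\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Acl}{\mathcal{A}}
\newcommand{\at}{\mathtt{a}}
\newcommand{\bt}{\mathtt{b}}
\newcommand{\xt}{\mathtt{x}}
\newcommand{\yt}{\mathtt{y}}
\newcommand{\zt}{\mathtt{z}}
\newcommand{\Arm}{\mathrm{A}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\cl}{\mathrm{cl}}
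\newcommand{\scl}{\mathrm{scl}}

\title{Gaps in scl via Ping-Pong on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Heuer's criterion for a gap of $1/2$ in stable commutator length (scl). The criterion turns a letter-quasimorphism on a group $G$ into an explicit homogeneous quasimorphism of defect at most $1$, which is induced by a circle action if $G$ is countable. We obtain the full statement by rounding one orbit of a ping-pong action of the free group on the real line. The gap theorems for amalgamated free products and right-angled Artin groups follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be an element of the commutator subgroup $G'$ of a group $G$. Its \emph{commutator length} $\cl(g)$ is the least $k$ such that $g$ is a product of $k$ commutators, and its \emph{stable commutator length} is $\scl(g)=\lim_{n\to\infty}\cl(g^n)/n$. The standard reference is \cite{Cal}. A commutator always has scl at most $1/2$, and Duncan and Howie \cite{DH} showed that in a free group no non-trivial element has smaller scl. One says that free groups have a \emph{gap} of $1/2$.

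By Bavard duality, the bound $\scl(g)\geq 1/2$ is certified by any homogeneous quasimorphism $\bar\phi$ with $\bar\phi(g)\geq 1$ and defect $D(\bar\phi)\leq 1$. Heuer \cite{Heu} produced such certificates from \emph{letter-quasimorphisms}. These are maps from $G$ to the set $\Acl$ of alternating words in $\F_2=\langle\at,\bt\rangle$ which are multiplicative up to one letter; see Definition \ref{defn:lqm}. The purpose of this paper is to give a simple proof of his main theorem \cite[Theorem 4.7]{Heu}:

\begin{reptheorem}{thm:main}
Let $\Phi\colon G\to\Acl$ be a letter-quasimorphism, and let $g_0\in G$ satisfy $\Phi(g_0)\neq e$ and $\Phi(g_0^n)=\Phi(g_0)^n$ for all $n\in\N$. Then $G$ has an explicit homogeneous quasimorphism $\bar\phi$ with $\bar\phi(g_0)=1$ and $D(\bar\phi)\leq 1$. In particular, $\scl(g_0)\geq 1/2$ if $g_0\in G'$.

For countable $G$, the class $[\delta^1\bar\phi]\in\Hrm^2_b(G,\R)$ is the pullback $\rho^*\eu_b^\R$ of the real bounded Euler class under an action $\rho\colon G\to\Homeo^+(S^1)$.
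\end{reptheorem}

The idea is as follows. Let $L$ be the length of $w=\Phi(g_0)$. We let $\F_2$ act on $\R$, with period $L$, so that the letters of $w$ carry the origin forward one step at a time. One generator fixes the even integers and the other fixes the odd integers, so repeating a letter never carries a point past a further integer. The rounded position of the origin therefore does not notice when a letter is doubled. But after doubling one letter, $\Phi(g)\Phi(h)=\Phi(gh)$ becomes a true equation in $\F_2$. Hence we may treat $\Phi$ as if it were a homomorphism.

For completeness we also derive the two applications given in \cite{Heu}. The bound $\scl(g)\geq 1/2$ holds for all $g\in G'$ not conjugate into a factor of $G=A\star_C B$, if $C$ is left relatively convex in $A$ and $B$ (Theorem \ref{thm:amalgam}). It also holds for all non-trivial $g\in G'$ if $G$ is a right-angled Artin group (Theorem \ref{thm:raag}).

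We know of three earlier proofs of all or part of Theorem \ref{thm:main}.
\begin{itemize}
\item The proof in \cite{Heu} first modifies $\Phi$ to make it ``well-behaved'' and then shortens $w$ by iterating two rewriting maps $\alpha$ and $\beta$. Its core is a long case analysis showing that these maps preserve ``letter-thin triples''. None of this is needed here. We keep only the last step, in which a theorem of Ghys is applied to a cocycle with values in $\{0,1\}$.

\item The closest argument is that of Chen and Heuer in Section 4 of the 2019 version of \cite{CH}. They attach a quasimorphism of the free group to a word, control its defect in a separate theorem (Theorem 4.4 there), and deduce the criterion from this (Theorem 4.8 there). The plan of using a single quasimorphism adapted to $w$, in place of rewriting $w$, is thus theirs. We have seen only part of that section, and we claim no priority for the walk along $w$ or for the doubling of a letter, which may well appear there. The point of our proof is that no combinatorial defect estimate is required. Our function is a rounded orbit of an action by homeomorphisms, so its coboundary lies in $\{0,1\}$ by monotonicity alone. This one fact gives both the bound on the defect and the circle action.

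\item Marchand \cite{Mar} proves the inequality $\scl(g_0)\geq 1/2$ by building angle structures on admissible surfaces. This does not produce $\bar\phi$ or $\rho$.
\end{itemize}

Our tools are classical. Letting the successive letters of a word move $0$ to $1$, then $1$ to $2$, and so on, is the familiar way to show that free groups are residually finite. Calegari and Walker \cite{CW} compute rotation numbers of words by monotone maps of $\Z$. That ping-pong actions on the circle are governed by finite combinatorial data is the theme of \cite{MMRT}.

\subsection{Organisation}
Section \ref{sec:qm} contains background on quasimorphisms and circle actions. In Section \ref{sec:action} we define the action of $\F_2$ and prove the one lemma we need about it. Theorem \ref{thm:main} is proved in Section \ref{sec:gaps}. Sections \ref{sec:amalgam} and \ref{sec:raag} treat amalgamated free products and right-angled Artin groups.

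\section{Quasimorphisms and Circle Actions}\label{sec:qm}

Everything in this section is well known.

\subsection{Quasimorphisms and scl}
For a function $\phi\colon G\to\R$ write
\[
\delta^1\phi(g,h)=\phi(g)+\phi(h)-\phi(gh).
\]
We call $\phi$ a \emph{quasimorphism} if its \emph{defect} $D(\phi)=\sup|\delta^1\phi|$ is finite, and \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $g\in G$ and $n\in\Z$. The \emph{homogenisation} $\bar\phi(g)=\lim_{n\to\infty}\phi(g^n)/n$ of a quasimorphism $\phi$ is a homogeneous quasimorphism. It is constant on conjugacy classes, and $\phi-\bar\phi$ is bounded; see \cite[Section 2.2]{Cal}. We use only the elementary half of Bavard duality:

\begin{thm}[\cite{Bav}]\label{thm:bavard}
If $\bar\phi$ is a homogeneous quasimorphism on $G$ and $g\in G'$, then $|\bar\phi(g)|\leq 2D(\bar\phi)\,\scl(g)$.
\end{thm}

The next statement follows by applying the general estimate $D(\bar\psi)\leq 2D(\psi)$ to $\psi=\phi-1/2$. It also has a quick direct proof.

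\begin{prop}\label{prop:defect}
If $\delta^1\phi$ takes values in $\{0,1\}$, then $D(\bar\phi)\leq 1$.
\end{prop}

\begin{proof}
From $\phi(g^n)\geq n\phi(g)-n$ we get $\phi\leq\bar\phi+1$. Since $\phi$ is subadditive and $\bar\phi$ is a class function, the identity $(gh)^n=(ghg^{-1})(g^2hg^{-2})\cdots(g^nhg^{-n})\,g^n$ gives
\[
\phi((gh)^n)\leq n(\bar\phi(h)+1)+\phi(g^n).
\]
Divide by $n$ and pass to the limit to obtain $\delta^1\bar\phi(g,h)\geq -1$. Then also $\delta^1\bar\phi(g,h)=-\delta^1\bar\phi(h^{-1},g^{-1})\leq 1$.
\end{proof}

\subsection{The Bounded Euler Class}
Let $\eu_b\in\Hrm^2_b(\Homeo^+(S^1),\Z)$ be the bounded Euler class and let $\eu_b^\R$ be its image in bounded cohomology with real coefficients. As in \cite{Heu}, the following theorem is used only for the last sentence of Theorem \ref{thm:main}.

\begin{thm}[Ghys \cite{Ghy}; see also {\cite[Theorem 1.3]{BFH}}]\label{thm:ghys}
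Let $\omega$ be an inhomogeneous $2$-cocycle with values in $\{0,1\}$ on a countable group $G$. Then $[\omega]=\rho^*\eu_b$ in $\Hrm^2_b(G,\Z)$ for some homomorphism $\rho\colon G\to\Homeo^+(S^1)$.
\end{thm}

\section{Alternating Words and Actions on the Line}\label{sec:action}

A \emph{letter} is one of $\at^{\pm1},\bt^{\pm1}$. A word is \emph{alternating} if no two consecutive letters are powers of the same generator, and $\Acl\subset\F_2$ is the set of such words, including the empty word $e$. Our actions are on the left, so we number letters from the right. Every $v\in\F_2$ can be written uniquely as
\begin{equation}\label{eq:syllables}
v=\yt_m^{n_m}\cdots\yt_1^{n_1},
\end{equation}
where the letters $\yt_k$ form an alternating word and all $n_k\geq 1$. We set $\sigma(v)=\yt_m\cdots\yt_1\in\Acl$.

\subsection{The Action}
Fix an alternating word $w=\xt_{L-1}\cdots\xt_1\xt_0$ of even length $L\geq 2$, and define $\xt_i$ for all $i\in\Z$ by $\xt_{i+L}=\xt_i$. Fix also an increasing homeomorphism $\theta$ of $[-1,1]$ with $\theta(-\frac12)=\frac12$, for instance $\theta(t)=(5t+4)/(4t+5)$.

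\begin{defn}\label{defn:action}
Let $\F_2$ act on $\R$ by the rule
\[
\xt_i.(i+t)=i+\theta(t)\qquad\text{for } i\in\Z,\ t\in[-1,1],
\]
and define $\eta_w\colon\F_2\to\Z$ by $\eta_w(v)=\lceil (v.0)/L\rceil$.
\end{defn}

This does define an action. As $L$ is even, the letters $\xt_i$ with $i$ even are powers of one generator and those with $i$ odd are powers of the other. For either parity the intervals $[i-1,i+1]$ tile $\R$. On each tile the corresponding generator acts by a copy of $\theta$ or $\theta^{-1}$, fixing the endpoints. So $\at$ and $\bt$ act by increasing homeomorphisms, and these commute with translation by $L$.

The map $\theta$ sends $(-\frac12,1)$ onto its subinterval $(\frac12,1)$, and $\theta^{-1}$ sends $(-1,\frac12)$ onto its subinterval $(-1,-\frac12)$. This gives the ping-pong property: if $i\in\Z$, $|t-i|<\frac12$ and $n\geq 1$, then
\begin{equation}\label{eq:pingpong}
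\xt_i^{\,n}.t\in(i+\tfrac12,\,i+1)\qquad\text{and}\qquad \xt_i^{-n}.t\in(i-1,\,i-\tfrac12).
\end{equation}

\subsection{Properties of the Map $\eta_w$}

\begin{lemma}\label{lemma:key}
For all $u,v\in\F_2$ and $n\geq 1$:
\begin{enumerate}
\item[(i)] $\delta^1\eta_w(u,v)\in\{0,1\}$,
\item[(ii)] $\eta_w(v)=\eta_w(\sigma(v))$,
\item[(iii)] $\eta_w(w^n)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p=\eta_w(u)$ and $q=\eta_w(v)$. Applying $u$ to $(q-1)L<v.0\leq qL$ yields
\[
(p+q-2)L<u.0+(q-1)L<uv.0\leq u.0+qL\leq(p+q)L.
\]
Hence $\eta_w(uv)$ is $p+q-1$ or $p+q$.

(ii) Write $v$ as in \eqref{eq:syllables}. If $\yt_1=\xt_1^{\pm1}$, then $\yt_1$ fixes $0$, and we may delete $\yt_1^{n_1}$ from $v$ and $\yt_1$ from $\sigma(v)$. There is nothing to prove for $v=e$, so assume that $m\geq 1$ and $\yt_1=\xt_0^{\pm1}$. Define a walk on $\Z$ by
\[
i_0=0,\qquad i_k=i_{k-1}+\epsilon_k,\quad\text{where $\epsilon_k=\pm1$ is given by }\yt_k=\xt_{i_{k-1}}^{\epsilon_k}.
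\]
The sign $\epsilon_k$ exists because both $\yt_k$ and $\xt_{i_{k-1}}$ switch generator at every step. The walk depends only on $\sigma(v)$.

Let $t_0=0$ and $t_k=\yt_k^{n_k}.t_{k-1}$. If $|t_{k-1}-i_{k-1}|<\frac12$, then \eqref{eq:pingpong} says that $|t_k-i_k|<\frac12$ and that $t_k$ lies strictly between $i_{k-1}$ and $i_k$. By induction, $v.0=t_m$ lies strictly between the consecutive integers $i_{m-1}$ and $i_m$. Thus
\begin{equation}\label{eq:walk}
\eta_w(v)=\lceil\max(i_{m-1},i_m)/L\rceil,
\end{equation}
which depends only on $\sigma(v)$.

(iii) For $v=w^n$ we have $m=nL$ and $\yt_k=\xt_{k-1}$, so $i_k=k$. Now apply \eqref{eq:walk}.
\end{proof}

\begin{exmp}
Let $w=\at\bt\at^{-1}\bt^{-1}$, so that $L=4$. Then $\at$ moves points to the left on $(0,2)$ and to the right on $(2,4)$, while $\bt$ moves points to the left on $(-1,1)$ and to the right on $(1,3)$. The walk of $v=\at^{-2}\bt^5\at^{-1}\bt^{-3}$ is $0,1,2,3,2$, and $\eta_w(v)=\lceil 3/4\rceil=1$.
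\end{exmp}

\section{Gaps from Letter-Quasimorphisms}\label{sec:gaps}

\subsection{Letter-Quasimorphisms}

\begin{defn}[{\cite[Definition 4.1]{Heu}}]\label{defn:lqm}
A map $\Phi\colon G\to\Acl$ is a \emph{letter-quasimorphism} if $\Phi(g^{-1})=\Phi(g)^{-1}$ for all $g\in G$, and each pair $g,h\in G$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\Phi(g)\Phi(h)=\Phi(gh)$.
\item[(b)] There are $c_1,c_2,c_3\in\Acl$ and letters $\zt_1,\zt_2,\zt_3$, which are powers of the same generator and are not all equal, such that
\[
\Phi(g)=c_1^{-1}\zt_1c_2,\qquad\Phi(h)=c_2^{-1}\zt_2c_3,\qquad\Phi(gh)^{-1}=c_3^{-1}\zt_3c_1,
\]
and these three words are alternating as written.
\end{enumerate}
\end{defn}

In \cite{Heu} the requirement that the $\zt_j$ are not all equal takes the equivalent form that $\zt_1\zt_2\zt_3$ is a letter.

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
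Let $\Phi\colon G\to\Acl$ be a letter-quasimorphism, and let $g_0\in G$ satisfy $\Phi(g_0)\neq e$ and $\Phi(g_0^n)=\Phi(g_0)^n$ for all $n\in\N$. Then $G$ has an explicit homogeneous quasimorphism $\bar\phi$ with $\bar\phi(g_0)=1$ and $D(\bar\phi)\leq 1$. In particular, $\scl(g_0)\geq 1/2$ if $g_0\in G'$.

For countable $G$, the class $[\delta^1\bar\phi]\in\Hrm^2_b(G,\R)$ is the pullback $\rho^*\eu_b^\R$ of the real bounded Euler class under an action $\rho\colon G\to\Homeo^+(S^1)$.
\end{thm}

\begin{proof}
The word $w=\Phi(g_0)$ has even length. Indeed, write $w=cw'c^{-1}$ as a reduced word with $w'$ cyclically reduced. Then the reduced word $cw'w'c^{-1}=\Phi(g_0^2)$ is alternating, which forces $w'$ to have even length. So we may set
\[
\phi=\eta_w\circ\Phi\colon G\to\Z.
\]

Let $g,h\in G$. We claim that there are $u,v\in\F_2$ with
\[
\sigma(u)=\Phi(g),\qquad\sigma(v)=\Phi(h),\qquad\sigma(uv)=\Phi(gh).
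\]
In case (a) take $u=\Phi(g)$ and $v=\Phi(h)$. In case (b) two of the $\zt_j$ agree and the third is their inverse. Put $n_j=2$ for that third letter and $n_j=1$ for the other two, so that $\zt_1^{n_1}\zt_2^{n_2}\zt_3^{n_3}=e$. Then
\[
u=c_1^{-1}\zt_1^{n_1}c_2,\qquad v=c_2^{-1}\zt_2^{n_2}c_3,\qquad uv=c_1^{-1}\zt_3^{-n_3}c_3
\]
are as claimed. Parts (ii) and (i) of Lemma \ref{lemma:key} now give
\[
\delta^1\phi(g,h)=\delta^1\eta_w(u,v)\in\{0,1\}.
\]

By Proposition \ref{prop:defect}, the homogenisation
\begin{equation}\label{eq:explicit}
\bar\phi(g)=\lim_{n\to\infty}\frac{\eta_w(\Phi(g^n))}{n}
\end{equation}
has defect at most $1$. We have $\bar\phi(g_0)=1$ by Lemma \ref{lemma:key} (iii), and the bound on $\scl(g_0)$ follows from Theorem \ref{thm:bavard}.

If $G$ is countable, Theorem \ref{thm:ghys} provides $\rho$ with $\rho^*\eu_b=[\delta^1\phi]$ in $\Hrm_b^2(G,\Z)$. As $\phi-\bar\phi$ is bounded, $\rho^*\eu_b^\R=[\delta^1\bar\phi]$ in $\Hrm^2_b(G,\R)$.
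\end{proof}

\section{Left Orders and Amalgamated Free Products}\label{sec:amalgam}

The theorems of this section and the next, as well as the map $\Phi$ below, are due to Heuer \cite[Sections 6 and 7]{Heu}.

A subgroup $C<A$ is \emph{left relatively convex} if $A/C$ has a total order $\prec$ invariant under left multiplication by $A$; see \cite{ADS}. Given such an order, call $d\in A\smallsetminus C$ \emph{positive} if $dC\succ C$ and \emph{negative} otherwise. By invariance, the sign is constant on each double coset $CdC$, and $d$ and $d^{-1}$ have opposite signs. If $d$ and $d'$ are positive then so is $dd'$, since $dd'C\succ dC\succ C$. The same holds for negative elements.

Now let $G=A\star_CB$, where $C$ is left relatively convex in both factors, and fix orders on $A/C$ and $B/C$. A product $d_1\cdots d_k$ with $k\geq1$ is \emph{reduced} if its terms lie alternately in $A\smallsetminus C$ and $B\smallsetminus C$. By the normal form theorem \cite[Section I.1]{Ser}, the reduced products represent exactly the elements of $G\smallsetminus C$, and the element determines $k$ and the double cosets $Cd_iC$. We may therefore define $\Phi\colon G\to\Acl$ as follows. Set $\Phi=e$ on $C$. In a reduced product, replace each term from $A$ by $\at^{\pm1}$ and each term from $B$ by $\bt^{\pm1}$, according to its sign. Then $\Phi(g^{-1})=\Phi(g)^{-1}$ and $\Phi(cgc')=\Phi(g)$ for all $g\in G$ and $c,c'\in C$.

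\begin{lemma}\label{lemma:amalgam}
The map $\Phi$ is a letter-quasimorphism.
\end{lemma}

\begin{proof}
If $g$ or $h$ lies in $C$, then (a) holds. Otherwise take reduced products $g=g_k\cdots g_1$ and $h=h_1\cdots h_l$. Let $j\in\{0,\dots,\min(k,l)\}$ be maximal such that $c=g_j\cdots g_1h_1\cdots h_j$ lies in $C$. Put $p=g_k\cdots g_{j+1}$, $r=h_1\cdots h_j$ and $q=h_{j+1}\cdots h_l$. Then
\[
\Phi(g)=\Phi(p)\Phi(r)^{-1},\qquad\Phi(h)=\Phi(r)\Phi(q),\qquad gh=pcq.
\]
If $j=\min(k,l)$, or if $g_{j+1}$ and $h_{j+1}$ lie in different factors, then $\Phi(gh)=\Phi(p)\Phi(q)$ and (a) holds.

In the remaining case $d=g_{j+1}ch_{j+1}$ lies in the same factor as $g_{j+1}$ and $h_{j+1}$, and $d\notin C$ by maximality of $j$. So $gh=g_k\cdots g_{j+2}\,d\,h_{j+2}\cdots h_l$ is reduced. The equations in (b) hold with
\begin{align*}
c_1&=\Phi(g_k\cdots g_{j+2})^{-1}, & c_2&=\Phi(r)^{-1}, & c_3&=\Phi(h_{j+2}\cdots h_l),\\
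\zt_1&=\Phi(g_{j+1}), & \zt_2&=\Phi(h_{j+1}), & \zt_3&=\Phi(d)^{-1}.
\end{align*}
If $g_{j+1}$ and $h_{j+1}$ have the same sign, then $d$ has this sign too. Hence $\zt_1,\zt_2,\zt_3$ are not all equal.
\end{proof}

\begin{thm}\label{thm:amalgam}
Let $G=A\star_CB$ with $C$ left relatively convex in $A$ and in $B$, and suppose that $g_0\in G$ is not conjugate into $A$ or $B$. Then all conclusions of Theorem \ref{thm:main} hold for $g_0$, with a quasimorphism $\bar\phi$ that vanishes on $A$ and $B$.
\end{thm}

\begin{proof}
The conclusions are unaffected by conjugating $g_0$, so assume that $g_0=d_1\cdots d_k$ is a reduced product of least length in its conjugacy class. By hypothesis $k\geq 2$. If $k$ were odd, then $d_1$ and $d_k$ would lie in the same factor and $(d_kd_1)d_2\cdots d_{k-1}$ would be a shorter conjugate. Hence $k$ is even, each product $(d_1\cdots d_k)^n$ with $n\geq1$ is reduced, and $\Phi(g_0^n)=\Phi(g_0)^n\neq e$. By Lemma \ref{lemma:amalgam}, Theorem \ref{thm:main} applies. As $\Phi$ takes only finitely many values on $A\cup B$, the limit \eqref{eq:explicit} vanishes there.
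\end{proof}

\section{Right-Angled Artin Groups}\label{sec:raag}

Let $\Gamma$ be a finite simplicial graph. The \emph{right-angled Artin group} $\Arm(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. For a full subgraph $\Lambda\subset\Gamma$, killing the vertices outside $\Lambda$ defines a retraction $\Arm(\Gamma)\to\Arm(\Lambda)$.

\begin{prop}[\cite{ADS}]\label{prop:convex}
The subgroup $\Arm(\Lambda)$ is left relatively convex in $\Arm(\Gamma)$.
\end{prop}

\begin{proof}
By \cite{DT}, $\Arm(\Gamma)$ has a total order invariant under both left and right multiplication. Identify $\Arm(\Gamma)/\Arm(\Lambda)$ with the kernel $N$ of the retraction, and restrict the order to $N$. An element $mc$ with $m\in N$ and $c\in\Arm(\Lambda)$ acts on $N$ by $n\mapsto mcnc^{-1}$, which preserves this order.
\end{proof}

\begin{thm}\label{thm:raag}
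Let $G=\Arm(\Gamma)$, and suppose that $g_0\in G$ is not conjugate into the subgroup generated by a clique. Then all conclusions of Theorem \ref{thm:main} hold for $g_0$, with a quasimorphism $\bar\phi$ that vanishes on the vertices of $\Gamma$. In particular $\scl(g_0)\geq 1/2$ for all non-trivial $g_0\in G'$, with equality for non-trivial commutators.
\end{thm}

\begin{proof}
Let $\Lambda$ be a minimal full subgraph such that $\Arm(\Lambda)$ contains a conjugate $g$ of $g_0$. It is not a clique, so it has distinct non-adjacent vertices $s$ and $t$, and
\[
\Arm(\Lambda)=\Arm(\Lambda\smallsetminus\{s\})\star_{\Arm(\Lambda\smallsetminus\{s,t\})}\Arm(\Lambda\smallsetminus\{t\}).
\]
By minimality, $g$ is not conjugate into either factor. By Proposition \ref{prop:convex}, Theorem \ref{thm:amalgam} applies to $g\in\Arm(\Lambda)$. Pull the resulting quasimorphism and circle action back along the retraction $G\to\Arm(\Lambda)$. Every vertex of $\Gamma$ is sent into one of the two factors, so the quasimorphism vanishes on it.

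The subgroup generated by a clique injects into the abelianisation of $G$, so no non-trivial element of $G'$ is conjugate into it. This gives the lower bound. Equality holds for non-trivial commutators because a commutator in any group has scl at most $1/2$; see \cite{Cal}.
\end{proof}

\end{document}
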